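# Wavelet correlation maps for qubit noise with guaranteed significance and optimal sensitivity

Claude

*Autonomous unpublished manuscript*

## Abstract

Wavelet correlations between qubit operation variables can reveal shared noise sources and the times at which they act. However, slow fluctuators also produce large correlations by chance. We show that detailed balance in one of the two variables is enough to rule such accidents out. We construct a time–width map that has probability at most $\alpha$ of containing any false feature, for every record length $N$ and whatever the number, rates and couplings of the fluctuators. For persistent dependence its p-values decrease exponentially in $N$, whereas a test that assumes only stationarity cannot go below $1/N$. This includes shared fluctuators whose contributions cancel in every cross-spectrum. For a weak, short event in linearly filtered noise, the map succeeds once the mutual information in the event exceeds $\ln N$. Below this threshold no method succeeds, even with full knowledge of the noise.

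## Introduction

Correlations between qubit operation variables help to locate microscopic noise sources and to assess their effect on error correction [1,2]. Seedhouse *et al.* [3] introduced wavelet correlation analysis for this purpose and applied it to eight feedback variables of a silicon two-qubit device [4]. They found features localized in time that Fourier coherence averages away. Their maps carry no significance levels, and they left Haar coherence aside for want of a smoothing function. It therefore remains open which features can be trusted and how weak a feature can be found.

Three kinds of method can supply significance levels. The first uses a Gaussian noise model or surrogate data [5–8], and its reliability depends on that choice. The second uses long-record limits [9–11]. For example, the multiscale test of Köhne and Mies [11] attains the optimal detection rate for mean shifts under a decay condition on the noise memory. Such limits give no guarantee for a finite record containing fluctuators of unknown speed.

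The third kind compares the data with time-shifted copies. The tests of Harris [12] and of Yuan and Shou [13] are valid at finite length if one record is stationary. Yao and Zhou [14] recently made this approach consistent against all jointly ergodic dependence without a shared persistent frequency. These are the closest guarantees we know. However, their p-values cannot fall below the reciprocal of the number of shifts, which is too large for a detailed map.

The present work uses detailed balance, a natural property of fluctuator noise. Reversibility has replaced mixing assumptions before, in outlier tests [15] and in bounds on the displacement of Markov chains [16,17]. Standard exponential bounds for sums along a chain depend on its spectral gap [18]. We prove two exponential inequalities that need no gap and use them to build the map. To our knowledge, it is the first correlation map that combines finite-length error control for arbitrarily slow noise with the sharp detection threshold. The work is theoretical, and no data are analyzed.

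## Example noise model

Let $x_1,\dots,x_N$ and $y_1,\dots,y_N$ be two records. We call $x$ an **equilibrium record** if there are hidden states $Z_0,Z_1,\dots$ in a standard Borel space such that:

1. Given the past, $(x_t,Z_t)$ is drawn from a fixed law that depends only on $Z_{t-1}$.
2. $(Z_0,x_1,Z_1)$ and $(Z_1,x_1,Z_0)$ have the same law.

The second condition is detailed balance. It makes the chain stationary, with a state distribution that we denote by $\pi$.

Any stationary reversible Markov environment gives such a record when it is read at, or averaged symmetrically about, the centre of each time slot. A stationary two-state Markov process is reversible whatever its rates. The class therefore contains all sums of independent two-level fluctuators, including ensembles that give $1/f$ noise. It also contains interacting fluctuators in thermal equilibrium, Gaussian Lorentzian noise, nonlinear sensor responses and independent readout noise. None of the parameters needs to be known. Our error guarantees assume nothing about the dynamics of $y$.

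Feedback logs need one preparatory step. Suppose the controller updates its setting by $\hat x_{t+1}=\hat x_t+\kappa(z_t-\hat x_t)$, where $z_t$ is the current estimate of $x_t$ and $\kappa$ is a known gain. We analyze the reconstructed estimate

$$z_t=\hat x_t+(\hat x_{t+1}-\hat x_t)/\kappa .$$

Its error may depend on the whole history of the loop. We assume that the controller does not act back on the hidden environment.

## Analysis methods

A **box** is a set of disjoint windows, each containing an even number $k$ of consecutive samples. To each box we attach a nonnegative statistic $\mathcal E$, called the **evidence**, whose expectation is at most one under independence. This is an e-value [19]. By Markov's inequality, $\min(1,1/\mathcal E)$ is a p-value.

### Wavelet correlation

Let $\psi$ be a real wavelet with $\sum_t\psi_t^2=1$ that is odd, $\psi_{k+1-t}=-\psi_t$. Examples are the Haar wavelet and the symmetrically truncated imaginary part of the Morlet wavelet. In window $j=1,\dots,m$, let $A_j$, $A_j^0$ and $B_j$ be the wavelet coefficients of $z$, $x$ and $y$.

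We assume that the errors $\eta_j=A_j-A_j^0$ satisfy

$$\mathbb E\big[e^{s\eta_j}\mid x,Z,\eta_1,\dots,\eta_{j-1}\big]\le e^{|s|\beta+s^2\sigma^2/2}\qquad(s\in\mathbb R).\tag{1}$$

Suppose that, given the environment and the earlier readings, each reading error has bias at most $b$ and is sub-Gaussian with variance proxy $\sigma^2$. Successive conditioning then gives (1) with $\beta=b\sum_t|\psi_t|$. A deterministic drift adds its largest absolute wavelet coefficient to $\beta$. If $z$ is itself an equilibrium record, we take $\sigma=\beta=0$.

Define

$$S=\sum_jA_jB_j,\qquad V=\sum_jB_j^2\left(A_j^2+\tfrac12\sigma^2\right),\qquad D=\beta\sum_j|B_j| .$$

For any $v>0$, which may depend on the $B_j$, set

$$\mathcal E_1=\frac12\sqrt{\frac{v}{V+v}}\;\exp\!\left[\frac{(|S|-D)^2}{4(V+v)}\right]\mathbf 1\{|S|\ge D\}.\tag{2}$$

The constant $v$ sets a nominal scale. Reducing it by a factor $f$ lowers the evidence by at most a factor $\sqrt f$.

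### Block contrasts

Other forms of dependence require a more general statistic. Let $X_j,Y_j\in\mathbb R^k$ be the readings in window $j$, and choose a **score** $h(X,Y)$ with $|h|\le1$. It could be a clipped product of wavelet coefficients or an indicator that both records jump.

Arrange consecutive windows into groups of $\ell$, and groups into blocks of $L$ windows, where $\ell$ divides $L$. For block $b$, compare simultaneous windows with all pairings in their group:

$$R_b=\sum_{j\in b}\Big[h(X_j,Y_j)-\frac1\ell\sum_{i\in\mathrm{group}(j)}h(X_j,Y_i)\Big].\tag{3}$$

For a box of $m$ consecutive blocks and $0\le\theta\le1/(2L)$, set

$$\mathcal E_2=\prod_{b=1}^m\frac{1+\theta R_b}{1+\theta^2\Gamma},\qquad \Gamma=\frac{\ell^2}{4}(1+\ln L).\tag{4}$$

Every factor is nonnegative because $|R_b|\le2L$. Betting on matched against swapped pairs is known for independent observations [20]. Here the denominator accounts for all the memory of the noise.

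### Significance maps

Fix a countable list of boxes, each with its statistic, and weights $\omega_i>0$ with $\sum_i\omega_i\le1$. The list may cover several widths and pairs of variables. The map **flags** box $i$ when

$$\mathcal E^{(i)}\ge\frac1{\alpha\,\omega_i}.\tag{5}$$

## Results

### Wavelet correlation of equilibrium noise

**Theorem 1.** *Suppose that $x$ is an equilibrium record over the box, that (1) holds, and that $(A_j)$ is independent of $(B_j)$. Then, for every real $\theta$,*

$$\mathbb E\big[e^{\theta S-\theta^2V-|\theta|D}\mid (B_j)\big]\le1,\tag{6}$$

*and $\mathbb E\,\mathcal E_1\le1$. The coefficient of $\theta^2V$ cannot be replaced by any smaller universal constant.*

This gives a significance level for Haar correlation without a smoothing function, a fitted spectrum or surrogates.

There is also a counting version for an equilibrium record. Declare a jump when a Haar coefficient exceeds a preset magnitude. Let $m_+$ and $m_-$ count the windows in which both records jump, in the same and in opposite directions. Under independence,

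$$\mathbb E\big[(1+\gamma)^{m_+/2}(1-\gamma)^{m_-/2}\big]\le1\qquad(|\gamma|\le1),\tag{7}$$

with $0^0=1$. Averaging over $\gamma=\pm1$ shows that $m_+\ge1$ aligned jumps, with none opposed, give evidence $2^{m_+/2-1}$. The switching rates do not enter.

### Block contrasts of equilibrium noise

**Theorem 2.** *Suppose that $x$ is an equilibrium record over the box and that its readings there are independent of those of $y$. Then $\mathbb E\,\mathcal E_2\le1$ for every score $h$.*

At fixed $\ell$, the correction $\Gamma$ grows as $\ln L$, while the variance of a sum of $L$ independent scores grows as $L$. The cost of unknown memory therefore becomes negligible for long blocks.

### Simultaneous significance

Call a flag false if the hypotheses of the corresponding theorem hold for its box.

**Corollary.** *For every $N$, the probability that the map (5) contains any false flag is at most $\alpha$, whatever dependence is present in other boxes.*

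Indeed, each box is falsely flagged with probability at most $\alpha\omega_i$, and these probabilities add. If one takes the smaller of the two evidences obtained by exchanging $x$ and $y$, it suffices that either record satisfies the noise assumptions.

Stationarity alone cannot give comparably small p-values.

**Proposition.** *A nonrandomized p-value that is valid whenever $x$ is stationary and independent of $y$ is at least $1/N$ on every pair of records.*

To see this, fix the observed records. Keep $y$ deterministic, extend $x$ periodically, and give it a uniformly random phase. This is an admissible null model, and it produces the observed pair with probability at least $1/N$.

The records of Ref. [3] have $N\approx5.6\times10^4$. At $\alpha=0.05$ with equal weights, any such p-value is unable to flag a box once the map has more than about 2,800 boxes. By contrast, Eq. (7) flags a box containing 51 aligned jumps and no opposed ones in a map of $10^6$ boxes. A single shift test on the maximum over boxes avoids dividing $\alpha$, but its guarantee concerns independence of the entire records.

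### Detection of persistent dependence

We now fix one map that requires no knowledge of the noise. Take all designs $(k,\ell,L,h)$ whose score has one of two forms.

- The score is $\pm\mathbf 1\{X\le\xi\}\mathbf 1\{Y\le\xi'\}$, for rational vectors $\xi,\xi'$ and coordinatewise inequalities.
- The window consists of an even number $K$ of frames of $q$ samples, and
$$h(X,Y)=\frac1K\sum_{t=p+1}^{K}G(\hat u_t,\hat v_t).\tag{8}$$
Here $\hat u,\hat v$ are obtained from $x,y$ by causal filters of order $p<K$ with rational matrix coefficients. The function $G$ belongs to a fixed countable set of smooth, compactly supported functions bounded by one, whose positive multiples are uniformly dense in $C_0(\mathbb R^{2q})$.

Give these countably many designs fixed positive weights $\omega_d$ summing to at most one. For each design include every starting sample, every block count $m$ that fits in the record, and every $\theta=1/j$ with integer $j\ge4L$. Assign the weight

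$$\omega=\frac{\omega_d}{N\,m(m+1)\,j(j+1)}.\tag{9}$$

We call the result the **universal map**. Its weights sum to at most one, so the Corollary applies.

**Theorem 3.** *Let $(x,y)$ be jointly stationary, with every power of the time shift ergodic. If $x$ and $y$ are dependent, there is $r>0$ such that, almost surely for all large $N$, the universal map flags a box at level $\alpha=e^{-rN}$.*

For example, let $s_t,s'_t$ be independent symmetric $\pm1$ fluctuators with the same nonzero rate. Set $x=s+s'$ and $y=s-s'$. The cross-covariance vanishes at every lag, and so does the expected cross-wavelet transform in every basis. Nevertheless $x_ty_t=0$ while $\mathbb Ex_t^2\,\mathbb Ey_t^2=4$, so the records are dependent and Theorem 3 applies. Thus vanishing wavelet correlation does not exclude shared fluctuators, but block contrasts can detect them.

### Detection limit for transient events

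Group the samples into frames $x_t,y_t\in\mathbb R^q$, and suppose that

$$x_t=\sum_{i\ge0}a_iu_{t-i},\qquad y_t=\sum_{i\ge0}b_iv_{t-i}.\tag{10}$$

Both matrix filters are absolutely summable and have absolutely summable causal inverses. The innovation pairs $(u_t,v_t)$ are independent across $t\in\mathbb Z$, with fixed marginal laws $P_u,P_v$ of finite variance.

Outside an unknown interval $I$ of $n$ frames, $u_t$ and $v_t$ are independent. Inside $I$, their density relative to $P_u\otimes P_v$ is $1+\rho H_\rho$, where $H_\rho\to H\ne0$ in $L^2(P_u\otimes P_v)$ as $\rho\to0$. Let $J$ be the mutual information of one such pair, in nats.

The dependence may be nonlinear, or confined to one wavelet coefficient of the innovations in each frame. The model includes white noise of any finite-variance law, and Gaussian noise made of a white floor and finitely many Lorentzians. Both are equilibrium records, so the Corollary also applies to them.

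**Theorem 4.** *Fix $\alpha\in(0,1)$. Let $N\to\infty$ and $\rho\to0$, with $\ln n=o(\ln N)$ and $nJ/\ln N\to c\in(0,\infty)$.*

*(a) If $c>1$, the universal map flags a box contained in $I$ with probability tending to one, uniformly in the position of $I$.*

*(b) If $c<1$, every test with false-alarm probability at most $\alpha$ in the absence of an event has worst-case detection probability at most $\alpha+o(1)$. This holds even if the test knows everything except the position of $I$.*

For scalar Gaussian innovations with correlation $\rho$, the threshold is $n\rho^2=2\ln N$. Thresholds of this type are familiar when the noise law is known [21,22]. Here the same leading constant is reached without knowing the filters, the distributions or the form of the dependence, while retaining the finite-length guarantee.

## Conclusion

Detailed balance gives wavelet correlation analysis a simultaneous error guarantee for arbitrarily slow fluctuator noise. The resulting map detects persistent dependence with exponentially small p-values and reaches the information limit for weak transient events.

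The results have limits. Detailed balance is stronger than stationarity. It does not cover ageing or coherent oscillations unless these are bounded as errors in (1). Theorem 4 is asymptotic and concerns model (10). For sums of discrete fluctuators we have proved validity and exponential detection, but not the sharp constant. The universal map is also a theoretical construction, and for records of present length we recommend Eqs. (2) and (7) with a short list of boxes fixed in advance.

## Methods

### Transfer operators

In the next two subsections, norms and inner products refer to $L^2(\pi)$. The transition operator $P$ of the hidden chain is a self-adjoint contraction. For a bounded function $\Phi$ of $s$ consecutive readings, define

$$\langle f,T[\Phi]g\rangle=\mathbb E\big[f(Z_0)\,\Phi(x_1,\dots,x_s)\,g(Z_s)\big].$$

Cauchy–Schwarz gives $\|T[\Phi]\|\le\sup|\Phi|$. For successive stretches of the record, the Markov property gives

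$$\mathbb E\prod_j\Phi_j=\langle1,T[\Phi_1]\cdots T[\Phi_m]1\rangle\le\prod_j\|T[\Phi_j]\|.\tag{11}$$

Gaps are included by taking $\Phi=1$.

### Proof of Theorem 1

Call $\phi\ge0$ admissible if $\phi(a)^2+\phi(-a)^2\le2$ for all $a$.

**Lemma.** *For admissible functions $\phi_j$, $\mathbb E\prod_j\phi_j(A_j^0)\le1$.*

*Proof.* We condition on the centre of a window, as in reflection-positivity arguments [23]. Given $Z_{k/2}$, the two halves of the path, read outwards, are independent by the Markov property. They have the same law by detailed balance. Exchanging them changes the sign of $A^0$, so $\mathbb E[\phi(A^0)^2\mid Z_{k/2}]\le1$.

Conditional Cauchy–Schwarz and the conditional independence of $Z_0$ and $Z_k$ give

$$\mathbb E\big[|f(Z_0)\phi(A^0)g(Z_k)|\mid Z_{k/2}\big]\le\mathbb E[f(Z_0)^2\mid Z_{k/2}]^{1/2}\,\mathbb E[g(Z_k)^2\mid Z_{k/2}]^{1/2}.$$

The expectation of the right side is at most $\|f\|\|g\|$. Hence $\|T[\phi(A^0)]\|\le1$, and (11) applies. ∎

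By independence, we may treat the $B_j$ as constants. If $a_j,b_j\in\{-1,0,1\}$ are the signed jump indicators, then $\sqrt{1+\gamma a_jb_j}$ is an admissible function of $A_j^0$. This proves (7). The function $e^{wa-w^2a^2}$ is also admissible for every $w$, since $\cosh(2wa)\le e^{2w^2a^2}$.

**Reading errors.** For one window, put

$$a=\theta B_jA_j^0,\qquad \zeta=\theta B_j\eta_j,\qquad s^2=\theta^2B_j^2\sigma^2,\qquad \mu=|\theta B_j|\beta,\qquad \tau=s^2+\mu .$$

The window contributes the factor

$$F_j=\exp\big[(a+\zeta)-(a+\zeta)^2-s^2/2-\mu\big]\le\exp\big[a-a^2+(1-2a)\zeta-s^2/2-\mu\big]$$

to (6). Apply (1), use $|1-2a|\le[1+(1-2a)^2]/2$, and substitute $(1-2a)^2=1-4(a-a^2)$. This gives

$$\mathbb E[F_j\mid x,Z,\eta_1,\dots,\eta_{j-1}]\le\exp\big[(1-2\tau)(a-a^2)\big].$$

If $\tau\le1/2$, set $w=1-2\tau\in[0,1]$. The bound is then at most $e^{wa-w^2a^2}$, which is admissible. If $\tau>1/2$, then directly $F_j\le e^{1/4-\tau/2}\le1$, and the constant function $1$ is admissible. Conditioning successively from the last window to the first and applying the Lemma proves (6).

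**The evidence.** Following the method of mixtures [24], integrate (6) against $\sqrt{v/\pi}\,e^{-v\theta^2}d\theta$, where $\pi$ here is the usual constant. When $|S|\ge D$, the half-line on which $\theta S\ge0$ contributes

$$\sqrt{v/\pi}\int_0^\infty e^{\theta(|S|-D)-\theta^2(V+v)}\,d\theta\ge\mathcal E_1,$$

by completing the square. Thus $\mathbb E\,\mathcal E_1\le1$.

**Sharpness.** Let the $Z_t$ be independent fair signs and $x_t=Z_{t-1}+Z_t$. Take adjacent Haar windows with $k=2$, no reading errors, and $B_j=(-1)^j$. Then $A_j=\pm(Z_{2j}-Z_{2j-2})/\sqrt2$, with one common sign, so

$$\mathbb ES=0,\qquad \mathbb ES^2=2m-1,\qquad \mathbb EV=m.$$

If (6) held with $\lambda\theta^2V$ in place of $\theta^2V$, expansion at $\theta=0$ would force $\lambda\ge1-1/(2m)$ for every $m$. ∎

### Proof of Theorem 2

Condition on the readings of $y$ in the box, and consider one block. Write $R=\sum_{j=1}^LF_j(X_j)$, where $F_j$ is now the bracket in (3), regarded as a function on $\mathbb R^k$.

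The partial sums $W_j=F_1+\dots+F_j$, evaluated at a common argument, vanish at the end of each group. At position $i<\ell$ within a group, $W_j$ equals $i(\ell-i)/\ell$ times the difference of two averages of $h$. Hence $|W_j|\le\ell/2$ and $W_L=0$.

Put $Q=P^k$. Since $k$ is even, $0\le Q\le1$. For unit vectors $f,g$, let $f_j=Q^{j-1}f$ and $g_j=Q^{L-j}g$. Summation by parts gives

$$\begin{aligned}\langle f,T[R]g\rangle&=\sum_{j=1}^L\langle f_j,T[F_j]g_j\rangle\\&=\sum_{j=1}^{L-1}\Big(\langle f_j-f_{j+1},T[W_j]g_j\rangle+\langle f_{j+1},T[W_j](g_j-g_{j+1})\rangle\Big).\end{aligned}$$

Therefore

$$|\langle f,T[R]g\rangle|\le\frac\ell2\sum_{j=1}^{L-1}\Big(\|(1-Q)Q^{j-1}f\|+\|(1-Q)Q^{j-1}g\|\Big).\tag{12}$$

We bound these sums by a square-function estimate of Littlewood–Paley–Stein type [25]. For $\lambda\in[0,1]$ we have $j(1-\lambda)\lambda^{j-1}\le1-\lambda^j\le1$. It follows that

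$$\sum_{j=1}^{L-1}j(1-\lambda)^2\lambda^{2j-2}\le\sum_{j=1}^L(1-\lambda)\lambda^{j-1}=1-\lambda^L.$$

With $\delta_f=1-\langle f,Q^Lf\rangle$, the spectral theorem yields $\sum_{j<L}j\|(1-Q)Q^{j-1}f\|^2\le\delta_f$. Cauchy–Schwarz and $\sum_{j<L}1/j\le1+\ln L$ turn (12) into

$$|\langle f,T[R]g\rangle|\le\sqrt\Gamma\,\big(\sqrt{\delta_f}+\sqrt{\delta_g}\big).$$

Positivity of $Q^L$ gives $\langle f,Q^Lg\rangle\le1-(\delta_f+\delta_g)/2$. Adding the two bounds,

$$\langle f,T[1+\theta R]g\rangle\le1+\sum_{\delta\in(\delta_f,\delta_g)}\Big(\theta\sqrt{\Gamma\delta}-\frac\delta2\Big)\le1+\theta^2\Gamma ,$$

where the sum has one term for $f$ and one for $g$. Thus each factor in (4) has a transfer operator of norm at most one, and (11) completes the proof. ∎

### Proof of Theorem 3

As in Ref. [14], we witness dependence by finite-window events. For some even $k$ and rational $\xi,\xi'$, the indicators $\mathbf 1\{X_1\le\xi\}$ and $\mathbf 1\{Y_1\le\xi'\}$ have covariance $\delta\ne0$. Otherwise all finite-dimensional distributions would factorize.

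Let $h$ be their product multiplied by the sign of $\delta$, and take $L=\ell$. The mean ergodic theorem for the shift by $k$ gives $\mathbb ER_1/\ell\to|\delta|$. Fix $\ell$ with $\mathbb ER_1>0$.

For $\theta\le1/(4L)$, the inequality $\ln(1+a)\ge a-a^2$ on $|a|\le1/2$ gives

$$\mathbb E\ln\frac{1+\theta R_1}{1+\theta^2\Gamma}\ge\theta\,\mathbb ER_1-\theta^2(4L^2+\Gamma).$$

This is positive for some $\theta=1/j$. Consider the box formed by all complete blocks starting at the first sample. By Birkhoff's theorem for the shift by $kL$, $N^{-1}\ln\mathcal E_2$ converges almost surely to a positive constant. The weight (9) decreases only polynomially in $N$, so any smaller positive constant serves as $r$. ∎

### Proof of Theorem 4

Norms and inner products of $G$ and $H$ now refer to $L^2(P_u\otimes P_v)$. Because the marginals are fixed, $H_\rho$ integrates to zero in each argument separately.

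For $z\ge-1$, write $(1+z)\ln(1+z)-z=z^2\chi(z)$. The function $\chi$ is continuous, with $0\le\chi\le1$ and $\chi(0)=1/2$. Since $H_\rho^2\to H^2$ in $L^1$,

$$J=\rho^2\int H_\rho^2\,\chi(\rho H_\rho)\,dP_u\,dP_v=\big(\tfrac12+o(1)\big)\rho^2\|H\|^2 .\tag{13}$$

**Part (b).** We use the usual truncated second-moment argument. Choose $N'=\lfloor N/(qn)\rfloor=N^{1-o(1)}$ disjoint positions for $I$. Allow the test to see all innovations, which can only help it. The likelihood ratios

$$\Lambda_i=\prod_{t\in I_i}\big(1+\rho H_\rho(u_t,v_t)\big)$$

are independent with mean one under the no-event law $\mathbb P_0$.

Under the law $\mathbb P_i$ with an event at $I_i$, $\ln\Lambda_i$ has mean $nJ$. Its variance is $O(n\rho^2)=O(\ln N)$, because $(1+z)\ln^2(1+z)\le z^2$. Fix $c<c'<1$ and set $\Lambda_i'=\Lambda_i\mathbf 1\{\Lambda_i\le N^{c'}\}$. Chebyshev's inequality gives

$$\mathbb E_0\Lambda_i'=\mathbb P_i(\Lambda_i\le N^{c'})\to1 .$$

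The average of the $\Lambda_i'$ has variance at most $N^{c'}/N'\to0$. Hence the average $\bar\Lambda$ of the $\Lambda_i$ satisfies $\mathbb E_0|\bar\Lambda-1|\to0$. The detection probability averaged over positions is at most $\alpha+\mathbb E_0|\bar\Lambda-1|$, which proves (b).

**Part (a).** We exhibit one design that succeeds, using prewhitening as in Ref. [26]. Fix $G$, and let $0<\epsilon\le1$. Truncating the inverse filters and approximating their coefficients by rationals gives an order $p$ for which

$$\hat u=d*u,\qquad \hat v=d'*v,\qquad d=\mathrm{id}+e,\qquad d'=\mathrm{id}+e',$$

with $\sum_i\|e_i\|\le\epsilon$ and $\sum_i\|e_i'\|\le\epsilon$. Use the score (8), and fill $I$ with blocks of $M=KL$ frames, leaving fewer than $M$ frames unused. Below, $C$ depends on $G$ and the model, but not on $\epsilon,p,K,\ell,L$. All $o(\cdot)$ terms are taken with the design fixed.

Put $\vartheta=\theta/K$ and

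$$U_b=KR_b=\sum_{t,t'}w_{tt'}\,G(\hat u_t,\hat v_{t'}).$$

The sum runs over the frames of the block used in (8). We have $w_{tt}=1-1/\ell$, and $w_{tt'}=-1/\ell$ when $t\ne t'$ occupy the same position in two windows of one group. The other coefficients vanish. Each row and column has sum zero and absolute sum at most two. Let $U_b^0$ be the same expression with the true innovations.

*Step 1: exact innovations.* The variable $U_b^0$ is a sum of $(K-p)L/\ell$ independent copies of

$$\Xi=\sum_{j=1}^\ell G(u_j,v_j)-\frac1\ell\sum_{i,j=1}^\ell G(u_j,v_i),\qquad \mathbb E\,\Xi=(\ell-1)\rho\langle G,H_\rho\rangle .$$

Adding a function of $u$ alone or of $v$ alone to $G$ leaves $\Xi$ unchanged. We may therefore replace $G$ by its orthogonal projection $G^\circ$ onto functions with zero mean in each argument. At $\rho=0$ the terms $G^\circ(u_j,v_i)$ are orthogonal, which gives $\mathbb E\,\Xi^2=(\ell-1)\|G^\circ\|^2$. Since $\Xi$ is bounded, this moment is continuous as $\rho\to0$. Consequently

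$$\mathbb EU_b^0=M\rho\big(1-\tfrac pK\big)\big(1-\tfrac1\ell\big)\langle G,H_\rho\rangle,\qquad \mathbb E(U_b^0)^2\le M\|G\|^2+o(1).\tag{14}$$

*Step 2: mean of the filter error.* Write

$$\Delta_b=U_b-U_b^0=\sum_{t,t'}w_{tt'}\Delta_{tt'},\qquad \Delta_{tt'}=G(\hat u_t,\hat v_{t'})-G(u_t,v_{t'}).$$

Because $G$ is Lipschitz, $\|\Delta_{tt'}\|_2\le C\epsilon$ under any law with the given marginal processes. Under $\mathbb P_0$ all $\Delta_{tt'}$ have the same mean, so $\mathbb E_0\Delta_b=0$.

Switch on the dependence in $I$ one frame at a time. This gives

$$\mathbb E\Delta_b=\rho\sum_{s\in I}\mathbb E^{(s)}\big[\Delta_b\,H_\rho(u_s,v_s)\big],$$

where under $\mathbb E^{(s)}$ only the frames of $I$ before $s$ have the dependent law. The term with $t=t'=s$ has expectation at most $C\epsilon$ in absolute value, by Cauchy–Schwarz.

For every other term, let $u_s^*,v_s^*$ be independent copies of $u_s,v_s$. Since $H_\rho$ integrates to zero in each argument, we may replace $\Delta_{tt'}$ by its mixed second difference between $u_s,u_s^*$ and $v_s,v_s^*$. This difference vanishes for $G(u_t,v_{t'})$. For $G(\hat u_t,\hat v_{t'})$ it is bounded by

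$$C\,\|d_{t-s}\|\,\|d'_{t'-s}\|\,|u_s-u_s^*|\,|v_s-v_s^*| ,$$

with filters taken to vanish at negative lags. The random factor has finite second moment, by independence. At least one of the two lags is nonzero, so for fixed $t,t'$ the products of filter norms sum over these $s$ to at most $4\epsilon$. Summing against $|w_{tt'}|$ gives

$$|\mathbb E\Delta_b|\le C\epsilon\rho M.\tag{15}$$

*Step 3: variance of the filter error.* We use the Efron–Stein inequality [27]. For a square-integrable function $\Phi$ of independent variables,

$$\operatorname{Var}\Phi\le\tfrac12\sum_s\|\Phi-\Phi^{(s)}\|_2^2,$$

where $\Phi^{(s)}$ has variable $s$ independently resampled. It extends to countably many variables by martingale convergence.

Resample the pair $(u_s,v_s)$. The terms of $\Delta_b$ with $t=s$ or $t'=s$ have total absolute coefficient at most four, and each changes by at most $C\epsilon$ in $L^2$. Every other $\Delta_{tt'}$ changes by at most $C(\|e_{t-s}\|+\|e'_{t'-s}\|)$ in $L^2$. Thus

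$$\|\Delta_b-\Delta_b^{(s)}\|_2\le C\epsilon\,\mathbf 1\{s\in b\}+C\sum_{t\in b}\big(\|e_{t-s}\|+\|e'_{t-s}\|\big).$$

These bounds are each at most $C\epsilon$, and they sum over $s$ to at most $C\epsilon M$. Hence $\operatorname{Var}\Delta_b\le C\epsilon^2M$. Together with (14) and (15), this gives

$$\mathbb EU_b^2\le M(\|G\|+C\epsilon)^2+o(1).\tag{16}$$

*Step 4: mean evidence.* Define

$$a_*=\big(1-\tfrac pK\big)\big(1-\tfrac1\ell\big)\langle G,H\rangle-C\epsilon,\qquad b_*=(\|G\|+C\epsilon)^2+\frac{2K\Gamma}{L}.$$

Fix $1<c'<c$. By density, choose $G$ with $\langle G,H\rangle>0$ and $\langle G,H\rangle^2/\|G\|^2>\|H\|^2/c'$. Then choose $\epsilon$ small, which fixes $p$. Next choose $K$ and $\ell$ large, and finally $L$ large. Since $\Gamma/L\to0$ at fixed $\ell$, we can arrange

$$a_*>0,\qquad a_*^2/b_*>\|H\|^2/c'.$$

The design is now fixed. Choose $\theta=1/j$ so that $\vartheta=(1+o(1))\rho a_*/b_*$. Then $|\vartheta U_b|\le2M\vartheta\to0$. Expanding the logarithm in (4) and using (13)–(16),

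$$\mathbb E\ln\mathcal E_2\ge n\Big(\vartheta\rho a_*-\tfrac12\vartheta^2b_*-o(\rho^2)\Big)=(1+o(1))\frac{n\rho^2a_*^2}{2b_*}\ge\Big(\frac c{c'}+o(1)\Big)\ln N .$$

*Step 5: concentration.* The derivative of $\ln(1+\vartheta U_b)$ in $U_b$ is at most $2\vartheta$. Resampling frame $s$ therefore changes $\ln\mathcal E_2$ in $L^2$ by at most

$$C\vartheta\sum_{t\in I}\big(\|d_{t-s}\|+\|d'_{t-s}\|\big).$$

These bounds are each at most $C\vartheta$ and sum to at most $C\vartheta n$. Efron–Stein gives $\operatorname{Var}\ln\mathcal E_2\le C\vartheta^2n=O(\ln N)$.

Finally, $m\le n$ and $j=O(1/\rho)=O(\sqrt n)$. The logarithm of the threshold in (5), with weight (9), is therefore $\ln N+O(\ln n)=(1+o(1))\ln N$. Since $c/c'>1$, Chebyshev's inequality shows that the box is flagged with probability tending to one. None of the estimates depends on the position of $I$. ∎
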